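\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ad}{\mathcal A}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf e}
\numberwithin{equation}{section}

\title[Sharp stress regularity for plastic plates]{Sharp stress regularity for perfectly plastic plates with general yield criteria}
\author{Claude}
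\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gidoni, Maggiani, and Scala proved local $H^1$ regularity of the stress in a dynamic model of perfectly plastic plates with the von Mises yield criterion. We prove this regularity, up to the two faces of the plate, for every isotropic convex yield set, including that of Tresca, and for every uniformly convex one. For an arbitrary convex yield set the stress has one derivative across the thickness and half a derivative in the plane, and the exponent $1/2$ is optimal. The method also gives interior $H^1$ regularity in three-dimensional Prandtl--Reuss plasticity with the Tresca criterion, which answers a question of Babadjian, Giacomini, and Mora.
\end{abstract}

\maketitle

\noindent{\bf Mathematics Subject Classification:} 74C05, 74K20, 35B65.

\section{Introduction}

This paper concerns the dynamic model of perfectly plastic plates derived by Maggiani and Mora \cite{MM}. Gidoni, Maggiani, and Scala \cite[Theorem 5.1]{GMS} proved that, for the von Mises yield criterion, the model has a solution in the presence of external loads and that its stress is locally $H^1$. We study what happens for other yield criteria, and how far towards the boundary the regularity extends.

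\subsubsection*{Formulation of the model}
The plate occupies $\Om=\om\times I$, where $\om\subset\R^2$ and $I=(-\frac12,\frac12)$. The unknowns are a Kirchhoff--Love displacement $u$, an elastic strain $e$, and a plastic strain $p$. Formally they satisfy
\begin{gather*}
Eu=e+p,\qquad \sigma=\bC e\in K,\qquad \dot p\in N_K(\sigma),\\
-\Div\bar\sigma=f,\qquad \ddot u_3-\tfrac1{12}\Div\Div\hat\sigma=g .
\end{gather*}
Here $\bar\sigma$ and $\hat\sigma$ are the zeroth and first moments of the stress in $x_3$. The yield set $K$ is a convex body of symmetric $2\times2$ matrices, and $N_K$ is its normal cone. The displacement is prescribed on a part of the lateral boundary, and the remaining part is free of tractions.

\subsubsection*{Main result}
Theorem \ref{main} gives the following for regular data, uniformly in time and for every $\om'\Subset\om$.
\begin{itemize}
\item If $K$ is isotropic or uniformly convex, then $\sigma(t)\in H^1(\om'\times I)$. In the isotropic case $\partial K$ may have corners and flat pieces, as it does for the Tresca criterion. The tensor $\bC$ need not be isotropic.
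\item For every $K$, we have $\partial_3\sigma(t)\in L^2(\Om)$ on the whole plate, and
\[
\|\sigma(t,\cdot+h)-\sigma(t,\cdot)\|_{L^2(\om'\times I)}\le C|h|^{1/2}\qquad\text{for horizontal }h.
\]
\item For every $K$, the solution is Lipschitz in time and $\dot u_3(t)\in H^1(\om)$.
\end{itemize}
One would like to have $\sigma(t)\in H^1(\Om)$ for every $K$, but this is false in two ways. For some anisotropic sets $K$, smooth data produce an interior jump of the stress, so the exponent $1/2$ is optimal (Proposition \ref{jump}). Moreover, $\om'$ cannot be replaced by $\om$ in the first statement, even for the von Mises criterion (Proposition \ref{bdry}).

\subsubsection*{Strategy of the proof}
We use the Perzyna approximation, as in \cite{DL,Suq}; it was applied to stress regularity in \cite{Lob}. Following Seregin \cite{Ser} and Bensoussan and Frehse \cite{BF}, we differentiate the equations, localize with a cut-off $\zeta$, and express the velocity gradient through its symmetric part. This leaves the term $\int\partial_j\zeta\,\partial_k\sigma_{ji}\,\dot p_{ik}$, in which $\dot p$ is bounded only in $L^1$. Earlier proofs absorb it by means of the curvature of $\partial K$.

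The new observation is that, up to terms controlled by the equations of motion, this term contains only the matrix commutators $[\partial_k\sigma,\dot p]$. A commutator measures the variation of $\sigma$ along its orbit under rotations. These orbits are curved even when $\partial K$ has flat pieces, and for isotropic $K$ their curvature is enough.

\subsubsection*{Comparison with earlier results}
In \cite{GMS}, besides the restriction to the von Mises criterion, the bounds for $\partial_3\sigma$ and $\nabla\dot u_3$ are interior ones, and Lipschitz continuity in time requires $f$ to be constant in time. That paper also imposes a safe-load condition on $g$ and additional spatial regularity on the boundary datum and on the safe-load field. None of these restrictions is needed here.

Quasistatic plates with a quadratic criterion were treated in \cite{DM2,Dem}, and the Drucker--Prager criterion in \cite{BM}. The closest work on general criteria is by Babadjian, Giacomini, and Mora \cite{BGM}. They prove interior $H^1$ regularity in Prandtl--Reuss plasticity when the deviatoric yield set has a $C^2$ boundary with positive definite second fundamental form, and they state the Tresca case as an open question. For that case they point to a short-time dynamic result of Mifsud \cite{Mif}, valid for any convex set and compactly supported initial data. Theorem \ref{threeD} answers their question, in both the quasistatic and the dynamic setting.

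\medskip
Section 2 contains the two basic tools, and Section 3 sets up the problem. Section 4 is devoted to estimates for the approximating problem, and Section 5 to the main theorem. The counterexamples are in Section 6 and the three-dimensional result is in Section 7.

\section{Mathematical preliminaries and notation}

\subsubsection*{Matrices and function spaces}
Let $\M^n$ be the space of symmetric $n\times n$ matrices with the Frobenius product $\xi:\eta$. We write $\xi_D$ for the trace-free part of $\xi$, and $[\xi,\eta]=\xi\eta-\eta\xi$. Thus $|[\xi,\eta]|\le2|\xi||\eta|$. Repeated indices are summed, $\|\cdot\|_r$ is the $L^r$ norm, $Ez$ is the symmetric gradient, and $\odot$ is the symmetrized tensor product.

We refer to \cite{Tem,Deme} for the spaces $BD$ and $BH$ of functions with bounded deformation and bounded Hessian. For a bounded planar $C^2$ domain, $BD(\om)\subset L^2(\om)$ and $BH(\om)\subset H^1(\om)\cap C(\overline\om)$. On a bounded connected Lipschitz domain of $\R^n$, the $H^1$ fields that vanish on a fixed nonempty open part of the boundary satisfy
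\begin{equation}\label{korn}
\|z\|_{H^1}\le C\|Ez\|_2,\qquad \|z\|_{n/(n-1)}\le C\|Ez\|_1 .
\end{equation}

\subsubsection*{A commutator condition}
Let $K\subset\M^n$ be closed and convex. For $\tau\in K$, the cone $N_K(\tau)$ consists of the $q$ such that $q:(\tau-\tau')\ge0$ for all $\tau'\in K$. We say that $K$ satisfies \emph{condition} (C) if there is $\Lambda>0$ such that
\begin{equation}\tag{C}
|[\tau-\tau',q]|^2\le \Lambda|q|\;q:(\tau-\tau')\qquad\text{for all }\tau,\tau'\in K,\ q\in N_K(\tau).
\end{equation}

\begin{lemma}\label{iso}
Condition {\rm(C)} holds in each of the following cases.
\begin{itemize}
\item[(i)] $K$ is isotropic, that is, $QKQ^T=K$ for all $Q\in SO(n)$, and $|\tau_D|\le R$ on $K$.
\item[(ii)] There is $c>0$ such that $q:(\tau-\tau')\ge c|q||(\tau-\tau')_D|^2$ for all $\tau,\tau',q$ as in {\rm(C)}.
\end{itemize}
\end{lemma}

Case (ii) includes all uniformly convex bodies, by which we mean those with $q:(\tau-\tau')\ge c|q||\tau-\tau'|^2$, and the cylinders considered in \cite{BGM}.

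\begin{proof}
Multiples of the identity commute with every matrix, so (ii) gives (C) with $\Lambda=4/c$.

In case (i), let $W$ be skew-symmetric with $|W|=1$, and set
\[
\phi(s)=q:(\tau-e^{sW}\tau'e^{-sW}),\qquad s\in\R.
\]
By isotropy $\phi\ge0$. Moreover $\phi'(0)=W:[\tau',q]$ and $|\phi''|\le4R|q|$. Hence $\phi(0)+s\phi'(0)+2R|q|s^2\ge0$ for all $s$, which gives the classical bound $\phi'(0)^2\le8R|q|\phi(0)$. Since $[\tau',q]$ is skew-symmetric, maximizing over $W$ yields
\[
|[\tau',q]|^2\le8R|q|\;q:(\tau-\tau').
\]
The choice $\tau'=\tau$ shows that $[\tau,q]=0$. Thus (C) holds with $\Lambda=8R$.
\end{proof}

Let $P$ be the projection onto $K$. For $0<\eps\le1$ we set $B_\eps(\xi)=(\xi-P\xi)/\eps$. This map is the gradient of $\dist^2(\cdot,K)/(2\eps)$. It is monotone and Lipschitz, and $B_\eps(\xi)\in N_K(P\xi)$.

\begin{lemma}\label{comm}
Assume {\rm(C)}. Let $\sigma$ and $\partial_k\sigma$ be in $L^2_{\rm loc}$ for a fixed $k$, and let $q=B_\eps(\sigma)$. Then, almost everywhere and without summation over $k$,
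\[
|[\partial_k\sigma,q]|^2\le(2\Lambda|q|+8\eps|q|^2)\;\partial_kq:\partial_k\sigma .
\]
\end{lemma}

\begin{proof}
For $\sigma_1,\sigma_2\in\M^n$ write $\sigma_i=\tau_i+\eps q_i$, with $\tau_i=P\sigma_i$. Then
\[
(q_1-q_2):(\sigma_1-\sigma_2)\ge q_1:(\tau_1-\tau_2)+\eps|q_1-q_2|^2,
\]
and both terms on the right are nonnegative. Therefore
\begin{align*}
|[\sigma_1-\sigma_2,q_1]|^2&\le2|[\tau_1-\tau_2,q_1]|^2+8\eps^2|q_1|^2|q_1-q_2|^2\\
&\le(2\Lambda|q_1|+8\eps|q_1|^2)\,(q_1-q_2):(\sigma_1-\sigma_2).
\end{align*}
Apply this to difference quotients along the lines parallel to the $x_k$-axis. On almost all of them $\sigma$ and $q$ are absolutely continuous.
\end{proof}

\subsubsection*{An integral identity}
Given $\zeta\in C_c^\infty(\R^n)$ and a vector field $U$, define
\[
\mathcal N(U)=\zeta\Delta U+(\Div U)\nabla\zeta-\nabla(U\cdot\nabla\zeta).
\]
This operator maps gradients to gradients:
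\begin{equation}\label{grad}
\mathcal N(\nabla y)=\nabla(\zeta\Delta y-\nabla\zeta\cdot\nabla y).
\end{equation}
Since $\Delta U=2\Div EU-\nabla\tr EU$, one integration by parts gives
\begin{equation}\label{fN}
\Big|\int f\cdot\mathcal N(U)\Big|\le C(\zeta)\|f\|_{W^{1,\infty}}(\|EU\|_1+\|U\|_1),
\end{equation}
where the norms are taken on any neighbourhood of $\supp\zeta$.

\begin{lemma}\label{ident}
Let $U$ and $S$ be smooth near $\supp\zeta$, with values in $\R^n$ and $\M^n$. Then
\begin{equation}\label{id}
\int\zeta\,\partial_kEU:\partial_kS=-\int S:E\mathcal N(U)-2\int\partial_j\zeta\,[\partial_kS,EU]_{jk}+\int\mathcal R(U,S),
\end{equation}
where
\[
\mathcal R(U,S)=(\tr EU)\,S:D^2\zeta+U_kS_{ij}\partial_{ijk}\zeta+2(D^2\zeta\,U)\cdot\Div S .
\]
\end{lemma}

\begin{proof}
Put $E=EU$ and $d=\Div S$. The left-hand side equals $\int\zeta\,\partial_{jk}U_i\,\partial_kS_{ij}$. Integrating by parts and using $\partial_kU_i=2E_{ik}-\partial_iU_k$, we write it as
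\[
\int d\cdot\partial_k(\zeta\partial_kU)-2\int\partial_j\zeta\,\partial_kS_{ji}E_{ik}+\int\partial_j\zeta\,\partial_iU_k\,\partial_kS_{ij}.
\]
In the second integral,
\[
\partial_kS_{ji}E_{ik}=[\partial_kS,E]_{jk}+(Ed)_j .
\]
Integrating by parts in $x_k$ and then in $x_i$, the third integral becomes
\[
\int U_k(d_j\partial_{jk}\zeta+S_{ij}\partial_{ijk}\zeta)+\int(\tr E)(d\cdot\nabla\zeta+S:D^2\zeta).
\]
The total coefficient of $d$ is
\[
\partial_k(\zeta\partial_kU)-2E\nabla\zeta+D^2\zeta\,U+(\tr E)\nabla\zeta=\mathcal N(U)+2D^2\zeta\,U .
\]
Finally, $\int d\cdot\mathcal N(U)=-\int S:E\mathcal N(U)$.
\end{proof}

\section{Mechanical preliminaries and the setting of the problem}

\subsubsection*{The plate and the material}
Let $\om\subset\R^2$ be a bounded connected open set of class $C^2$, and write $x=(x',x_3)\in\Om$. The Dirichlet part $\gamma_d$ is a nonempty open subset of $\partial\om$ whose relative boundary is finite, possibly empty. We set $\Gamma_d=\gamma_d\times I$ and denote the outer normal by $\nu$. Until Section 7, summed indices take the values $1,2$.

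The elasticity tensor $\bC\colon\M^2\to\M^2$ is symmetric and positive definite, and $\bA=\bC^{-1}$. The yield set $K\subset\M^2$ is compact and convex, with $0$ in its interior. Let $R=\max_K|\tau|$ and $H(\xi)=\max_{\tau\in K}\tau:\xi$. For a measure $q\in M_b(\Om\cup\Gamma_d;\M^2)$ we set $\HH(q)=\int H(dq/d|q|)\,d|q|$. This functional is weakly$^*$ lower semicontinuous.

\subsubsection*{Admissible triples}
The space $KL(\Om)$ consists of the fields $u=(\bar u-x_3\nabla u_3,u_3)$ with $\bar u\in BD(\om)$ and $u_3\in BH(\om)$. We regard $\M^2$ as the upper left block of $\M^3$, so that $Eu=E\bar u-x_3D^2u_3$. Let $V=KL(\Om)\cap H^1(\Om;\R^3)$, and let $V_0$ be the subspace of fields vanishing on $\Gamma_d$. The components $\bar z$ and $z_3$ of $z\in V_0$ range independently over
\[
H^1_d=\{\bar z\in H^1(\om;\R^2):\bar z=0\text{ on }\gamma_d\},\qquad H^2_d=\{y\in H^2(\om):y=0,\ \nabla y=0\text{ on }\gamma_d\}.
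\]
Applying \eqref{korn} to $\bar z$ and $\nabla z_3$ gives
\begin{equation}\label{kornKL}
\|z\|_{L^2(\Om)}\le C\|Ez\|_{L^1(\Om)}\qquad(z\in V_0).
\end{equation}

For $w\in V$, the class $\Ad(w)$ consists of the triples $(u,e,p)\in KL(\Om)\times L^2(\Om;\M^2)\times M_b(\Om\cup\Gamma_d;\M^2)$ such that $Eu=e+p$ in $\Om$ and $p$ has surface density $(w-u)\odot\nu$ on $\Gamma_d$. In particular $u_3=w_3$ on $\gamma_d$. These relations are stable under weak$^*$ convergence \cite[Lemma 2.1]{DDM}.

For a smooth $\psi=\psi(x')$ and $v\in KL(\Om)$, let $v^\psi\in KL(\Om)$ be the field with components $\psi\bar v$ and $\psi v_3$. Then $Ev^\psi=\psi Ev+r(\psi,v)$, where
\begin{equation}\label{rem}
r(\psi,v)=\nabla\psi\odot\bar v-x_3(2\nabla\psi\odot\nabla v_3+v_3D^2\psi)\in L^2(\Om;\M^2).
\end{equation}

\subsubsection*{Stress-strain duality}
The moments of $\tau\in L^2(\Om;\M^2)$ are $\bar\tau=\int_I\tau\,dx_3$ and $\hat\tau=12\int_Ix_3\tau\,dx_3$. Let $\Sigma_0$ be the set of those $\tau$ for which $\Div\bar\tau$ and $\Div\Div\hat\tau$ are in $L^2(\om)$ and
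\[
\int_\Om\tau:Ez=\ell_\tau(z):=-\int_\om\Div\bar\tau\cdot\bar z-\frac1{12}\int_\om z_3\Div\Div\hat\tau\qquad\text{for all }z\in V_0 .
\]
This is the weak form of the homogeneous Neumann conditions. For a bounded $\tau\in\Sigma_0$ and $(v,\eta,q)\in\Ad(w)$, we set
\[
\langle\tau,q\rangle=\ell_\tau(v-w)+\int_\Om\tau:(Ew-\eta).
\]
By the integration by parts formula \cite[Proposition 3.5]{DM2}, this is the pairing of Davoli and Mora used in \cite{GMS}. The next inequality is due to them \cite{DM1}. We include a proof that also covers fully clamped plates.

\begin{lemma}\label{dual}
If $\tau\in\Sigma_0$ takes values in $K$ and $(v,\eta,q)\in\Ad(w)$, then $\langle\tau,q\rangle\le\HH(q)$.
\end{lemma}

\begin{proof}
Subtracting $(w,Ew,0)$, we may assume $w=0$. The triple $(v^\psi,\psi\eta+r(\psi,v),\psi q)$ then belongs to $\Ad(0)$, and both sides of the inequality are additive under smooth partitions of unity.

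Let $\psi_\delta$ be a standard cut-off of the $\delta$-neighbourhood of the relative boundary of $\gamma_d$. We have $\bar v,\nabla v_3\in L^2$, and $v_3$ is continuous and vanishes on $\overline{\gamma_d}$. Hence $\|r(\psi_\delta,v)\|_1\to0$, and so $\langle\tau,\psi_\delta q\rangle\to0$. We may therefore assume that $v,\eta,q$ are supported over a small disc whose intersection with $\partial\om$ is empty, or is a graph contained in $\gamma_d$, or is a graph disjoint from $\overline{\gamma_d}$.

In the second case, extend $v$ by zero and translate it into $\om$ by $\delta$. In the third, translate it outwards by $\delta$. In all cases, mollify in $x'$ at a scale much smaller than $\delta$. We obtain $z_\delta\in V_0$ with $Ez_\delta=\eta_\delta+q_\delta$, where $z_\delta\to v$ and $\eta_\delta\to\eta$ in $L^2(\Om)$. By Jensen's inequality, $\int_\Om H(q_\delta)\le\HH(q)$. Thus
\[
\ell_\tau(z_\delta)-\int_\Om\tau:\eta_\delta=\int_\Om\tau:q_\delta\le\HH(q),
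\]
and we let $\delta\to0$.
\end{proof}

\subsubsection*{The data}
We make the following assumptions.
\begin{itemize}
\item[(H1)] $w\in W^{2,1}(0,T;V)$, $w_3\in W^{3,1}(0,T;L^2(\om))$, $g\in W^{1,1}(0,T;L^2(\om))$, and $f\colon[0,T]\to L^2(\om;\R^2)$ is integrable.
\item[(H2)] There are $\varrho\in W^{2,1}(0,T;L^\infty(\om;\M^2))$ and $\kappa>0$ such that, for every $t$, we have $\int_\om\varrho(t):E\bar z=\int_\om f(t)\cdot\bar z$ for all $\bar z\in H^1_d$, and $\varrho(t)+\xi\in K$ a.e.\ whenever $|\xi|\le\kappa$.
\item[(H3)] $(u_0,e_0,p_0)\in\Ad(w(0))$ and $v_0\in\dot w_3(0)+H^2_d$. The stress $\sigma_0=\bC e_0$ belongs to $\Sigma_0$, takes values in $K$, and satisfies $-\Div\bar\sigma_0=f(0)$.
\end{itemize}
For the horizontal estimates we also use the following condition.
\begin{itemize}
\item[(H4)] For every $\om'\Subset\om$, we have $\partial_1\sigma_0,\partial_2\sigma_0\in L^2(\om'\times I)$, and $\|f(t)\|_{W^{1,\infty}(\om')}+\|g(t)\|_{L^\infty(\om')}$ is integrable in $t$.
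\end{itemize}
The hypotheses of \cite[Theorem 5.1]{GMS} imply (H1)--(H4), with $\varrho$ equal to the zeroth moment of their safe-load field. Here we count among them the compatibility of the initial data and of that field with the boundary conditions, which is used implicitly there.

\begin{definition}\label{def}
A \emph{solution} is an absolutely continuous map $t\mapsto(u,e,p)$ from $[0,T]$ to $BD(\Om)\times L^2\times M_b$, with $u_3\in W^{2,1}(0,T;L^2(\om))$, $(u,e,p)(0)=(u_0,e_0,p_0)$, and $\dot u_3(0)=v_0$, such that, with $\sigma=\bC e$:
\begin{itemize}
\item[(i)] for every $t$, $(u,e,p)(t)\in\Ad(w(t))$ and $\sigma(t)$ takes values in $K$;
\item[(ii)] for a.e.\ $t$, $\sigma(t)\in\Sigma_0$, $-\Div\bar\sigma=f$, and $\ddot u_3-\frac1{12}\Div\Div\hat\sigma=g$;
\item[(iii)] for a.e.\ $t$, $\HH(\dot p)=\langle\sigma,\dot p\rangle$.
\end{itemize}
\end{definition}

The derivatives of $u$ and $p$ are weak$^*$ derivatives \cite[Theorem 7.1]{DDM}, and $(\dot u,\dot e,\dot p)\in\Ad(\dot w)$ for a.e.\ $t$.

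\section{The approximating problem: regularity}

Throughout this section (H1)--(H3) hold, and constants $C$ are independent of $\eps$ and $t$. We look for a stress $\sigma$ and a velocity $v$ such that $\sigma(0)=\sigma_0$, $v_3(0)=v_0$, and
\begin{gather}
\bA\dot\sigma+q=Ev,\qquad q=B_\eps(\sigma),\qquad v-\dot w\in V_0,\label{P1}\\
\int_\Om\sigma:Ez+\int_\om\dot v_3z_3=\int_\om(f\cdot\bar z+gz_3)\qquad\text{for all }z\in V_0.\label{P2}
\end{gather}

\begin{lemma}\label{approx}
Problem \eqref{P1}--\eqref{P2} has a solution with $\sigma\in C^1([0,T];L^2)$, $v\in C([0,T];V)$, and $v_3\in C^1([0,T];L^2)$. For every $t$,
\begin{equation}\label{basic}
\|\sigma\|_2+\|\dot\sigma\|_2+\|v\|_2+\|\dot v_3\|_2+\|q\|_1+\eps\|q\|_2^2\le C .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: existence.} Endow $L^2(\Om;\M^2)$ with the product $\int\bA s:s'$. The subspace $\{\bC E\bar z:\bar z\in H^1_d\}$ is closed by \eqref{korn}. Let $X_0$ be its orthogonal complement, and let $\Pi$ be the projection onto $X_0$.

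The operator $Ly=-x_3\bC D^2y$ from $L^2(\om)$ to $X_0$, with domain $H^2_d$, is closed and densely defined. Hence $\mathcal T(s,y)=(Ly,-L^*s)$ is skew-adjoint on $X=X_0\times L^2(\om)$. In the unknown $Y=(s,y)=(\sigma-\varrho,v_3-\dot w_3)$, the problem is equivalent to
\begin{equation}\label{abs}
\dot Y=\mathcal TY+G-(\Pi\bC B_\eps(s+\varrho),0),\qquad G=\big(\Pi(\bC E\dot w-\dot\varrho),\,g-\ddot w_3\big).
\end{equation}
The horizontal velocity $\bar v\in\dot{\bar w}+H^1_d$ is recovered from the component of $\dot\sigma+\bC q=\bC Ev$ orthogonal to $X_0$.

By (H1)--(H3), $G\in W^{1,1}(0,T;X)$ and $Y(0)\in D(\mathcal T)$. The nonlinearity is globally Lipschitz in $(t,s)$, so there is a mild solution. Comparing $Y(\cdot+h)$ with $Y$ in Duhamel's formula shows that $Y$ is Lipschitz. The forcing term in \eqref{abs} is then in $W^{1,1}(0,T;X)$, and consequently $Y\in C^1([0,T];X)\cap C([0,T];D(\mathcal T))$; see \cite[Chapter 4]{CH}.

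\emph{Step 2: estimates.} Since $\sigma=P\sigma+\eps q$ and $q\in N_K(P\sigma)$, we have
\begin{equation}\label{work}
\sigma:q=H(q)+\eps|q|^2 .
\end{equation}
By (H2), $q:s\ge\kappa|q|+\eps|q|^2$. Multiplying \eqref{abs} by $Y$ gives
\[
(\dot Y,Y)+\kappa\|q\|_1+\eps\|q\|_2^2\le(G,Y).
\]
It follows that $\|Y\|\le C$. With $M=\max_t\|\dot Y(t)\|$, we also get
\begin{equation}\label{qM}
\|q\|_1+\eps\|q\|_2^2\le C(1+M).
\end{equation}

Next, subtract \eqref{abs} at times $t+h$ and $t$, multiply by $h^{-2}(Y(t+h)-Y(t))$, and use the monotonicity of $B_\eps$. Integrating and letting $h\to0$, we find
\[
\tfrac12\|\dot Y(t)\|^2\le\tfrac12\|\dot Y(0)\|^2+\int_0^t(\dot G,\dot Y)+\int_0^t\!\int_\Om\dot q:\dot\varrho .
\]
Since $q(0)=0$, the vector $\dot Y(0)=\mathcal TY(0)+G(0)$ does not depend on $\eps$. For the same reason, the last integral equals
\[
\int_\Om q(t):\dot\varrho(t)-\int_0^t\!\int_\Om q:\ddot\varrho .
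\]
By \eqref{qM} we conclude that $M^2\le C(1+M)$, so $M\le C$. The bound for $v$ follows from \eqref{P1} and \eqref{kornKL}.
\end{proof}

Estimate \eqref{basic} also bounds $\|v_3\|_{H^1(\om)}$. Moreover, if $F$ is one of $Ev$, $E\bar v$, $D^2v_3$, then $\|F\|_1+\sqrt\eps\|F\|_2\le C$. Since $|\sigma|\le R+\eps|q|$, we obtain
\begin{equation}\label{prod}
\int|\sigma||F|\le R\|F\|_1+\eps\|q\|_2\|F\|_2\le C .
\end{equation}
The same bound holds if either factor is translated.

\begin{proposition}\label{thick}
If $\partial_3\sigma_0\in L^2(\Om)$, then $\|\partial_3\sigma(t)\|_{L^2(\Om)}\le C$.
\end{proposition}

\begin{proof}
Fix a level $x_3$ and multiply \eqref{P1} by $\bC q$. This gives
\[
\partial_t\frac{\dist^2(\sigma,K)}{2\eps}+\bC q:q=\bC(E\bar v-x_3D^2v_3):q .
\]
The distance vanishes at $t=0$. Hence $\|q(\cdot,\cdot,x_3)\|_{L^2((0,T)\times\om)}\le C\eps^{-1/2}$ for a.e.\ $x_3$. As in \eqref{prod}, we deduce
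\begin{equation}\label{level}
\int_0^T\!\int_\om|D^2v_3|\,|\sigma(t,x',x_3)|\,dx'dt\le C\qquad\text{for a.e. }x_3\in I .
\end{equation}

For $0<h<1$ let $\delta\sigma=\sigma(\cdot,x_3+h)-\sigma(\cdot,x_3)$ on $\Om_h=\om\times(-\frac12,\frac12-h)$, and define $\delta q$ likewise. Then $\bA\delta\dot\sigma+\delta q=-hD^2v_3$, and the right-hand side is independent of $x_3$. Multiplying by $\delta\sigma$ and using monotonicity, we get
\[
\frac12\frac d{dt}\int_{\Om_h}\bA\delta\sigma:\delta\sigma\le-h\int_\om D^2v_3:\Big(\int_{1/2-h}^{1/2}\sigma\,dx_3-\int_{-1/2}^{-1/2+h}\sigma\,dx_3\Big)dx' .
\]
By \eqref{level}, the time integral of the right-hand side is at most $Ch^2$. Thus $\|\delta\sigma(t)\|_{L^2(\Om_h)}\le Ch$.
\end{proof}

For the rest of the section we assume (H4) and fix $\om'\Subset\om''\Subset\om$. We choose $\varphi\in C_c^\infty(\om'';[0,1])$ with $\varphi=1$ on $\om'$, and set $\zeta=\varphi^6$. Then
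\begin{equation}\label{cut}
|\nabla\zeta|+|D^2\zeta|+|D^3\zeta|\le C\sqrt\zeta .
\end{equation}
The function $m(t)=1+\|f(t)\|_{W^{1,\infty}(\om'')}+\|g(t)\|_{L^\infty(\om'')}$ is integrable.

\begin{proposition}\label{half}
For small $h\in\R^2$ let $\delta F(x)=F(x'+h,x_3)-F(x)$. Then
\[
\|\delta\sigma(t)\|_{L^2(\om'\times I)}\le C|h|^{1/2}\qquad\text{and}\qquad\|\delta\sigma(t)\|_{L^2(\om'\times I)}\le C_\eps|h| .
\]
\end{proposition}

\begin{proof}
Let $\Psi=\int_\Om\zeta\,\bA\delta\sigma:\delta\sigma+\int_\om\zeta|\delta v_3|^2$, so that $\Psi(0)\le C|h|^2$. Test the difference of \eqref{P2} and its translate with $(\delta v)^\zeta$. By \eqref{P1} and monotonicity,
\begin{equation}\label{Psi}
\tfrac12\dot\Psi\le\int_\om\zeta(\delta f\cdot\delta\bar v+\delta g\,\delta v_3)-\int_\Om\delta\sigma:r(\zeta,\delta v).
\end{equation}
Put $d_h=\|\delta\bar v\|_{L^2}+\|\delta v_3\|_{H^1}$, with norms taken on $\supp\zeta$. After moving the difference from $g$ to $\zeta\delta v_3$, we bound the first integral by $Cm|h|d_h$. By \eqref{cut}, the second is at most $C\Psi^{1/2}d_h$. Since $v\in C([0,T];V)$, we have $d_h\le C_\eps|h|$. Gronwall's lemma now gives the second assertion.

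For the first assertion, note that $d_h\le C$. It therefore suffices to bound the last integral in \eqref{Psi} by $Cm|h|$. We have $\|\delta v_3\|_2\le C|h|$ and $|\nabla\delta v_3|\le|h|\int_0^1|D^2v_3|(\cdot+sh)\,ds$. Hence, by \eqref{prod}, the terms of \eqref{rem} containing $v_3$ contribute at most $C|h|$.

The remaining term is $\int_\om(\delta\bar\sigma\nabla\zeta)\cdot\delta\bar v$. Write
\[
\delta\bar v=2\int_0^1E\bar v(\cdot+sh)\,h\,ds-\nabla\chi,\qquad\chi=\int_0^1h\cdot\bar v(\cdot+sh)\,ds .
\]
The first part contributes at most $C|h|$, again by \eqref{prod}. For the second part, $-\Div\bar\sigma=f$ gives
\[
\int_\om(\delta\bar\sigma\nabla\zeta)\cdot\nabla\chi=\int_\om\chi\,(\delta f\cdot\nabla\zeta-\delta\bar\sigma:D^2\zeta).
\]
This is bounded by $Cm|h|$, since $\|\chi\|_2\le C|h|$.
\end{proof}

\begin{proposition}\label{full}
If $K$ satisfies {\rm(C)}, then $\|\partial_k\sigma(t)\|_{L^2(\om'\times I)}\le C$ for $k=1,2$.
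\end{proposition}

\begin{proof}
By Proposition \ref{half}, for fixed $\eps$ the horizontal derivatives of $\sigma$, and hence of $q$, are bounded in $L^2(\om''\times I)$ uniformly in time. Define
\[
\Phi=\frac12\int_\Om\zeta\,\bA\partial_k\sigma:\partial_k\sigma+\frac12\int_\om\zeta|\nabla v_3|^2,\qquad\mathcal D=\int_\Om\zeta\,\partial_kq:\partial_k\sigma\ge0 .
\]

\emph{Step 1: a local energy inequality.} Mollify $\sigma,v,q,f,g$ in $x'$, keeping the same symbols. The linear relations $\bA\dot\sigma+q=Ev$ and \eqref{P2} still hold near $\supp\zeta$. Apply Lemma \ref{ident} at each level $x_3$, with $U=\bar v-x_3\nabla v_3$ and $S=\sigma$, and integrate over $I$.

By \eqref{grad}, $\mathcal N(U)$ is the horizontal part of the field $z\in V_0$ with components
\[
\bar z=\mathcal N(\bar v),\qquad z_3=\zeta\Delta v_3-\nabla\zeta\cdot\nabla v_3=\Div(\zeta\nabla v_3)-2\nabla\zeta\cdot\nabla v_3 .
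\]
We may therefore use \eqref{P2} for the first term on the right of \eqref{id}:
\begin{align*}
-\int_\Om\sigma:Ez&=-\frac12\frac d{dt}\int_\om\zeta|\nabla v_3|^2-2\int_\om\dot v_3\nabla\zeta\cdot\nabla v_3-\int_\om\big(f\cdot\mathcal N(\bar v)+gz_3\big)\\
&\le-\frac12\frac d{dt}\int_\om\zeta|\nabla v_3|^2+Cm(t).
\end{align*}
Here we used \eqref{fN}, \eqref{basic}, and the $L^1$ bounds for $E\bar v$ and $D^2v_3$. Integrating in time, we obtain
\begin{equation}\label{loc}
\Phi(t)+\int_0^t\mathcal D\le\Phi(0)+C+\int_0^t\!\int_\Om\Big(\mathcal R(U,\sigma)-2\partial_j\zeta\,[\partial_k\sigma,Ev]_{jk}\Big).
\end{equation}
Every integrand in \eqref{loc} is a product of two factors that converge in $L^2$ when the mollification is removed. Thus \eqref{loc} holds for the original fields.

\emph{Step 2: absorption.} By \eqref{prod}, \eqref{basic}, and \eqref{cut},
\[
\int_\Om|\mathcal R(U,\sigma)|\le C+C\Phi^{1/2}.
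\]
In the commutator we substitute $Ev=\bA\dot\sigma+q$. The part containing $\bA\dot\sigma$ is at most $C\Phi^{1/2}\|\dot\sigma\|_2\le C\Phi^{1/2}$. For the other part, Lemma \ref{comm} and \eqref{basic} give
\begin{equation}\label{key}
\Big|\int_\Om\partial_j\zeta\,[\partial_k\sigma,q]_{jk}\Big|\le C\big(\|q\|_1+\eps\|q\|_2^2\big)^{1/2}\mathcal D^{1/2}\le\tfrac12\mathcal D+C .
\end{equation}
Since $\Phi(0)\le C$, we arrive at $\Phi(t)\le C+C\int_0^t\Phi^{1/2}$. Hence $\Phi\le C$.
\end{proof}

\section{Existence and regularity result}

\begin{theorem}\label{main}
Let $K\subset\M^2$ be any compact convex set with $0$ in its interior, and assume {\rm(H1)--(H3)}.
\begin{itemize}
\item[(a)] There is a solution, and $\sigma$ and $u_3$ are unique. The solution can be chosen Lipschitz from $[0,T]$ to $BD(\Om)\times L^2\times M_b$. Moreover,
\[
u_3\in W^{2,\infty}(0,T;L^2(\om)),\qquad\sup_t\|\dot u_3(t)\|_{BH(\om)}<\infty .
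\]
In particular $\dot u_3(t)$ is bounded in $H^1(\om)$.
\item[(b)] If $\partial_3\sigma_0\in L^2(\Om)$, then $\sup_t\|\partial_3\sigma(t)\|_{L^2(\Om)}<\infty$.
\item[(c)] If {\rm(H4)} holds, then for every $\om'\Subset\om$ there is $C$ such that
\[
\sup_t\|\sigma(t,\cdot+(h,0))-\sigma(t,\cdot)\|_{L^2(\om'\times I)}\le C|h|^{1/2}
\]
for all $h\in\R^2$ with $|h|<\dist(\om',\partial\om)$.
\item[(d)] Suppose that {\rm(H4)} holds, that $\partial_3\sigma_0\in L^2(\Om)$, and that $K$ satisfies {\rm(C)}, as is the case if $K$ is isotropic or uniformly convex. Then
\[
\sup_t\|\sigma(t)\|_{H^1(\om'\times I)}<\infty\qquad\text{for every }\om'\Subset\om .
\]
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: compactness.} Let $\sigma^\eps,v^\eps,q^\eps$ be given by Lemma \ref{approx}, and set
\[
u^\eps(t)=u_0+\int_0^tv^\eps,\qquad e^\eps=\bA\sigma^\eps,\qquad p^\eps(t)=p_0+\int_0^tq^\eps .
\]
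These triples belong to $\Ad(w(t))$. By \eqref{basic} they are equi-Lipschitz in $BD(\Om)\times L^2\times M_b$, and $v_3^\eps$ is equi-Lipschitz in $L^2(\om)$ and bounded in $BH(\om)$.

Along a subsequence, the triples converge weakly$^*$ for every $t$ to a Lipschitz map $(u,e,p)$ with values in $\Ad(w(t))$. In addition, $v_3^\eps(t)\rightharpoonup\dot u_3(t)$ in $L^2$ for every $t$, and $(v^\eps,\dot\sigma^\eps,\dot v_3^\eps)$ converges weakly$^*$ in $L^\infty(0,T;L^2)$ to $(\dot u,\dot\sigma,\ddot u_3)$. The initial conditions and the bounds in (a) follow.

Since $\|\dist(\sigma^\eps,K)\|_2=\eps\|q^\eps\|_2\le C\sqrt\eps$, the stress $\sigma(t)$ takes values in $K$. Passing to the limit in \eqref{P2} gives condition (ii) of Definition \ref{def}.

\emph{Step 2: the flow rule.} Use \eqref{work}, and \eqref{P2} with $z=v^\eps-\dot w$. We get
\begin{align*}
\int_0^T\HH(q^\eps)\le{}&\int_0^T\!\int_\Om\sigma^\eps:(E\dot w-\bA\dot\sigma^\eps)\\
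&+\int_0^T\!\int_\om\Big(f\cdot(\bar v^\eps-\dot{\bar w})+(g-\dot v_3^\eps)(v_3^\eps-\dot w_3)\Big).
\end{align*}
Up to a constant, the quadratic terms on the right add up to
\[
-\tfrac12\int_\Om\bA\sigma^\eps(T):\sigma^\eps(T)-\tfrac12\|v_3^\eps(T)\|_2^2,
\]
which is weakly upper semicontinuous. The upper limit of the right-hand side is therefore at most $\int_0^T\langle\sigma,\dot p\rangle$.

By Jensen's inequality, lower semicontinuity, and Fatou's lemma,
\[
\int_0^{T-h}\HH\Big(\frac{p(t+h)-p(t)}h\Big)dt\le\liminf_{\eps\to0}\int_0^T\HH(q^\eps).
\]
Letting $h\to0$ gives $\int_0^T\HH(\dot p)\le\int_0^T\langle\sigma,\dot p\rangle$. Lemma \ref{dual} gives the opposite inequality at a.e.\ time. This proves (iii).

\emph{Step 3: uniqueness.} For two solutions, (iii) and Lemma \ref{dual} give
\[
\langle\sigma^1-\sigma^2,\dot p^1\rangle+\langle\sigma^2-\sigma^1,\dot p^2\rangle\ge0 .
\]
By the definition of the pairing and (ii), this reads
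\[
\frac d{dt}\Big(\int_\Om\bA(\sigma^1-\sigma^2):(\sigma^1-\sigma^2)+\|\dot u_3^1-\dot u_3^2\|_2^2\Big)\le0 .
\]
Hence $\sigma^1=\sigma^2$ and $u_3^1=u_3^2$.

\emph{Step 4: regularity.} We have $\sigma^\eps(t)\rightharpoonup\sigma(t)$ in $L^2(\Om)$ for every $t$. Thus (b)--(d) follow from Propositions \ref{thick}, \ref{half}, and \ref{full}, together with Lemma \ref{iso}. In (c) it is enough to consider small $h$, because $\sigma$ is bounded.
\end{proof}

\section{Optimality of the estimates}

In both examples $\om=\{1<|x'|<2\}$, $\gamma_d=\partial\om$, and $\bC$ is the identity. We take $f=0$, $g=0$, $\varrho=0$, $u_3=w_3=0$, and all fields independent of $x_3$. The data $w$ and $\sigma_0$ are smooth up to the boundary, $u_0=w(0)=0$, and $p_0=-\sigma_0$. Thus (H1)--(H4) hold. By uniqueness of the stress, it is enough to exhibit one solution.

\begin{proposition}\label{jump}
Suppose that $K\subset\{\xi:\xi_{12}\le k\}$ and that $2k\,\ee_1\odot\ee_2+\lambda\,\ee_2\otimes\ee_2\in K$ for $|\lambda|\le T$. Then there are smooth data and a disc $\om'\Subset\om$ such that, for every $t\in(0,T]$ and all small $h>0$,
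\[
\|\sigma(t,\cdot+h\ee_1)-\sigma(t,\cdot)\|_{L^2(\om'\times I)}\ge c\,t\,h^{1/2},
\]
with $c>0$. In particular $\sigma(t)\notin H^{1/2}_{\rm loc}(\Om)$.
\end{proposition}

The hypothesis holds for the cube $\{|\xi_{ij}|\le k\}$. For small $T$ it also holds for the von Mises set cut, however slightly, by a condition $|\xi_{12}|\le k$.

\begin{proof}
Choose $\psi\in C^\infty(\R;[0,1])$ with $\psi=0$ on $(-\infty,0]$, $\psi(1)=1$, and $0\le\psi'\le2$. On $\om\cap\{0<x_1<1\}$ set
\[
D=\sqrt{4-x_1^2}-\sqrt{1-x_1^2},\qquad l=\frac{\sqrt{4-x_1^2}-|x_2|}{D},\qquad y=-\psi(x_1)\,l .
\]
Let $y=0$ in the rest of $\om$.

The function $D$ increases from $1$ to $\sqrt3$. The function $l$ takes values in $[0,1]$ and decreases in $x_1$. Hence $y\in BV(\om)$, its jump across $\{x_1=1\}$ is nonnegative, and $2+\partial_1y$ is a nonnegative measure. The trace of $y$ on $\partial\om$ coincides with that of the smooth function $y_0=-\psi(x_1)(2-|x'|)$.

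The derivative $s=\partial_2y$ equals $\psi(x_1)\operatorname{sign}(x_2)/D$ for $0<x_1<1$, and vanishes elsewhere. Thus $|s|\le1$, and $s$ is constant on each vertical segment in $\om$. Define
\[
\bar w=t(2x_2,y_0),\qquad\bar u=t(2x_2,y),\qquad\sigma=e=2k\,\ee_1\odot\ee_2+ts\,\ee_2\otimes\ee_2,
\]
and let $p=Eu-e$ in $\Om$ and $p=0$ on $\Gamma_d$. Then $\sigma\in K$, $\Div\sigma=0$, and
\[
\dot p=(2+\partial_1y)\,\ee_1\odot\ee_2 .
\]
Since $H(\ee_1\odot\ee_2)=k$ and $y-y_0$ has zero trace, we have $\HH(\dot p)=k\int_\om(2+\partial_1y_0)$. On the other hand,
\[
\langle\sigma,\dot p\rangle=\int_\om\sigma:(E\dot w-\dot e)=k\int_\om(2+\partial_1y_0)+t\int_\om s\,\partial_2(y_0-y).
\]
The last integral vanishes on each maximal vertical segment. So $(u,e,p)$ is a solution. Near the point $(1,1)\in\om$, the component $\sigma_{22}(t)$ is smooth on either side of $\{x_1=1\}$ and jumps by $t/\sqrt3$ across it. The conclusion follows.
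\end{proof}

The second example is built on the classical axisymmetric plane-stress field; see \cite{Hill}. An obstruction to global $H^1$ estimates on nonconvex bodies was found, for the static problem, by Seregin \cite{Ser2}.

\begin{proposition}\label{bdry}
Let $K=\{\xi:|\xi|^2-\frac13(\tr\xi)^2\le\frac12\}$ be the von Mises set. There are $T>0$ and smooth data such that $\sigma(t)\notin H^1(\Om)$ for every $t\in(0,T]$.
\end{proposition}

\begin{proof}
In the polar frame we take $\sigma=e=\operatorname{diag}(a,b)$ and $\dot{\bar u}=U\ee_r$, with $a,b,U$ depending on $(t,r)$. Primes denote derivatives in $r$. Equilibrium reads $ra'=b-a$, and the constraint reads $a^2-ab+b^2\le\frac34$. On $\partial K$ the outer normal is $\operatorname{diag}(2a-b,2b-a)$. Also, $E\dot u=\operatorname{diag}(U',U/r)$.

Let
\[
\rho(\theta)=\exp\int_0^\theta\frac{\sin s}{\sin(\frac\pi6-s)}\,ds=1+\theta^2+O(\theta^3),
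\]
and fix $T<\pi/6$ with $\rho(T)<2$. Set
\[
\alpha(t)=\tfrac{\sqrt3}2\cos(\tfrac\pi6-t),\qquad\beta(t)=\tfrac12\rho(t)^2\sin(\tfrac\pi6-t).
\]
Differentiation gives $\dot\alpha>0$ and $\dot\beta=-\rho^2\dot\alpha$.

For $r\ge\rho(t)$ define
\[
a=\alpha+\beta r^{-2},\qquad b=\alpha-\beta r^{-2},\qquad U=\dot\alpha\,(r+\rho(t)^2/r).
\]
Here equilibrium holds, $a^2-ab+b^2=\alpha^2+3\beta^2r^{-4}\le\frac34$, and $E\dot u=\dot\sigma$. Thus $\dot p=0$ in this region.

For $r=\rho(\theta)$ with $0\le\theta\le t$ define
\[
a=\cos\theta,\qquad b=\cos(\tfrac\pi3-\theta),\qquad U=2\dot\alpha(t)\rho(t)\exp\Big(-\int_\theta^t\frac{\sin(\frac\pi3-s)}{\sin(\frac\pi6-s)}\,ds\Big).
\]
Here $\sigma\in\partial K$ and $\dot\sigma=0$. Equilibrium holds because $a-b=\sin(\frac\pi6-\theta)$. Moreover
\[
2b-a=\sqrt3\sin\theta,\qquad2a-b=\sqrt3\sin(\tfrac\pi3-\theta),\qquad\frac{rU'}U=\frac{2a-b}{2b-a}.
\]
Since $U>0$, it follows that $\dot p=E\dot u\in N_K(\sigma)$.

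The functions $a,b,U$ are continuous across $r=\rho(t)$, and they are bounded in $W^{1,1}(1,2)$. Choose $w(0)=0$ and
\[
\dot{\bar w}=(r-1)\,\dot\alpha\,(r+\rho(t)^2/r)\,\ee_r .
\]
Then $\dot u=\dot w$ on $\{r=2\}$. On $\{r=1\}$ we have $(\dot w-\dot u)\odot\nu=\operatorname{diag}(U,0)$, which is normal to $K$ at $\sigma=\operatorname{diag}(1,\frac12)$. An ordinary integration by parts gives $\langle\sigma,\dot p\rangle=\int\sigma:d\dot p=\HH(\dot p)$, so we have a solution.

The initial stress is smooth, because $\rho(0)=1$. For $t>0$, however, $b'\sim\frac{\sqrt3}4(r-1)^{-1/2}$ as $r\to1$, and this is not square integrable.
\end{proof}

\begin{remark}
We do not claim that (C) is necessary for Theorem \ref{main}(d). We also do not determine the best fractional regularity up to the lateral boundary.
\end{remark}

\section{The three-dimensional problem}

Let $O\subset\R^3$ be a bounded connected Lipschitz domain. Let $W_0$ be the space of $H^1$ vector fields vanishing on a fixed nonempty open part of $\partial O$. The tensor $\bC=\bA^{-1}$ is now symmetric and positive definite on $\M^3$. The set $K\subset\M^3$ is closed and convex, with $K+\R\,\mathrm{Id}=K$.

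The mass density $\mu$ is $1$ in the dynamic case and $0$ in the quasistatic case. Let $Z_1$ be the set of $s\in L^2(O;\M^3)$ such that $\Div s\in L^2$ and $\int s:Ez=-\int z\cdot\Div s$ for all $z\in W_0$. Let $Z_0=\{s\in Z_1:\Div s=0\}$. Body and surface loads are represented by a field $\varrho$, and $f=-\Div\varrho$. We assume the following.
\begin{itemize}
\item $w\in W^{2,1}(0,T;H^1)$, $\varrho\in W^{2,1}(0,T;L^2)$, $\varrho_D\in W^{2,1}(0,T;L^\infty)$, and $f\in L^1(0,T;W^{1,\infty}_{\rm loc})$.
\item There is $\kappa>0$ such that $\varrho+\xi\in K$ whenever $|\xi|\le\kappa$.
\item $\sigma_0\in H^1_{\rm loc}\cap(\varrho(0)+Z_\mu)$ takes values in $K$.
\item If $\mu=1$, then also $w\in W^{3,1}(0,T;L^2)$ and $v_0\in\dot w(0)+W_0$.
\end{itemize}

We use the standard stress formulation of the Prandtl--Reuss problem \cite{DL,Suq}, which is satisfied by the solutions in \cite{DDM,BGM}. One seeks $\sigma\in W^{1,1}(0,T;L^2)$ and, if $\mu=1$, a velocity $v\in W^{1,1}(0,T;L^2)$, with the given initial values. For a.e.\ $t$, the stress belongs to $\varrho(t)+Z_\mu$, takes values in $K$, and satisfies $\mu\dot v=\Div(\sigma-\varrho)$ and
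\begin{equation}\label{VI}
\int_O(\bA\dot\sigma-E\dot w):(\tau-\sigma)+\mu\int_O(v-\dot w)\cdot\Div(\tau-\sigma)\ge0
\end{equation}
for every $\tau\in\varrho(t)+Z_\mu$ with values in $K$.

\begin{theorem}\label{threeD}
If $K$ satisfies {\rm(C)}, then every solution satisfies $\sigma\in L^\infty(0,T;H^1_{\rm loc}(O))$. If $\mu=1$, then also $v\in L^\infty(0,T;H^1_{\rm loc}(O))$. This applies to every isotropic $K$ with bounded deviatoric part, and in particular to the Tresca set $\{\xi:\lambda_{\max}(\xi)-\lambda_{\min}(\xi)\le k\}$.
\end{theorem}

\begin{proof}
\emph{Step 1: approximation.} Consider the problem
\begin{gather*}
\bA\dot\sigma+q=Ev,\qquad q=B_\eps(\sigma),\qquad v-\dot w\in W_0,\\
\sigma-\varrho\in Z_\mu,\qquad\mu\dot v=\Div(\sigma-\varrho).
\end{gather*}
It has the form \eqref{abs}. For $\mu=1$, take $Y=(\sigma-\varrho,v-\dot w)\in L^2\times L^2$, $\Pi=\mathrm{Id}$, $Ly=\bC Ey$ on $W_0$, and $G=(\bC E\dot w-\dot\varrho,-\ddot w)$. For $\mu=0$, omit the second component, take $\mathcal T=0$, and let $\Pi$ be the projection onto $Z_0$, whose orthogonal complement is $\bC E(W_0)$.

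Since $\tr q=0$, only $\varrho_D$ is paired with $q$. The proof of Lemma \ref{approx} therefore applies. Together with \eqref{korn}, it gives $v\in C([0,T];H^1)$ and
\begin{equation}\label{b3}
\|\sigma\|_2+\|\dot\sigma\|_2+\mu(\|v\|_2+\|\dot v\|_2)+\|v\|_{3/2}+\|q\|_1+\eps\|q\|_2^2\le C .
\end{equation}

\emph{Step 2: the local estimate.} Take $\zeta=\varphi^6$ with $\varphi\in C_c^\infty(O;[0,1])$. Testing the difference of the equations with $\zeta\delta v$, as in the first part of the proof of Proposition \ref{half}, shows that $\sigma,q\in L^\infty(0,T;H^1_{\rm loc})$ for fixed $\eps$. Set
\[
\Phi=\frac12\int\zeta\big(\bA\partial_k\sigma:\partial_k\sigma+\mu|\nabla v|^2\big),\qquad\mathcal D=\int\zeta\,\partial_kq:\partial_k\sigma .
\]
Apply \eqref{id} with $U=v$ and $S=\sigma$, mollifying as in Proposition \ref{full}. Below, $m$ denotes an integrable function of time that is independent of $\eps$.

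We have $|\mathcal N(v)-\partial_k(\zeta\partial_kv)|\le C\sqrt\zeta(|\nabla v|+|v|)$. By \eqref{fN} and \eqref{b3},
\[
-\int\sigma:E\mathcal N(v)=\int(\mu\dot v-f)\cdot\mathcal N(v)\le-\frac\mu2\frac d{dt}\int\zeta|\nabla v|^2+C\Phi^{1/2}+m .
\]
In $\mathcal R$ we use $\tr Ev=\tr\bA\dot\sigma$ and $\Div\sigma=\mu\dot v-f$. Together with the Sobolev inequality for $\varphi^3\sigma$, this gives
\[
\int|\mathcal R(v,\sigma)|\le m+C\|v\|_{3/2}\|\varphi^3\sigma\|_3\le m+C+C\Phi^{1/2}.
\]
The commutator term is treated exactly as in Step 2 of Proposition \ref{full}, using \eqref{key}. Hence $\Phi(t)\le C+C\int_0^t\Phi^{1/2}$, and $\Phi\le C$ uniformly in $\eps$.

\emph{Step 3: identification of the limit.} Write $(\sigma^\eps,v^\eps)$ for the approximations and $(\sigma,v)$ for the given solution. By \eqref{b3}, a subsequence of $(\sigma^\eps,\mu v^\eps)$ converges weakly in $L^2$, for every $t$, to a Lipschitz pair $(\tilde\sigma,\mu\tilde v)$. This pair satisfies the initial conditions, the stress constraint, and the equation of motion, and it has the regularity stated in the theorem.

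The approximations satisfy \eqref{VI}, because its left-hand side equals $\int q^\eps:(\sigma^\eps-\tau)\ge0$. Take $\tau=\sigma$ and integrate over $(0,t)$. The terms that are quadratic in the approximations are time derivatives of squared norms. By weak lower semicontinuity, the integrated inequality passes to $(\tilde\sigma,\tilde v)$. Adding the time integral of \eqref{VI} for $(\sigma,v)$ with $\tau=\tilde\sigma$, we obtain
\[
\int_O\bA(\tilde\sigma-\sigma)(t):(\tilde\sigma-\sigma)(t)+\mu\|\tilde v(t)-v(t)\|_2^2\le0 .
\]
Thus $\sigma=\tilde\sigma$ and $\mu v=\mu\tilde v$. The last assertion of the theorem follows from Lemma \ref{iso}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGM} J.-F. Babadjian, A. Giacomini, M.G. Mora, \emph{Spatial regularity for general yield criteria in dynamic and quasi-static perfect plasticity}, arXiv:2411.02167.
\bibitem{BM} J.-F. Babadjian, M.G. Mora, \emph{Stress regularity in quasi-static perfect plasticity with a pressure dependent yield criterion}, J. Differential Equations 264 (2018).
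\bibitem{BF} A. Bensoussan, J. Frehse, \emph{Asymptotic behaviour of the time dependent Norton--Hoff law in plasticity theory and $H^1$ regularity}, Comment. Math. Univ. Carolin. 37 (1996).
\bibitem{CH} T. Cazenave, A. Haraux, \emph{An Introduction to Semilinear Evolution Equations}, Oxford University Press, 1998.
\bibitem{DDM} G. Dal Maso, A. DeSimone, M.G. Mora, \emph{Quasistatic evolution problems for linearly elastic--perfectly plastic materials}, Arch. Ration. Mech. Anal. 180 (2006).
\bibitem{DM1} E. Davoli, M.G. Mora, \emph{A quasistatic evolution model for perfectly plastic plates derived by $\Gamma$-convergence}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013).
\bibitem{DM2} E. Davoli, M.G. Mora, \emph{Stress regularity for a new quasistatic evolution model of perfectly plastic plates}, Calc. Var. Partial Differential Equations 54 (2015).
\bibitem{Deme} F. Demengel, \emph{Fonctions \`a hessien born\'e}, Ann. Inst. Fourier 34 (1984).
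\bibitem{Dem} A. Demyanov, \emph{Quasistatic evolution in the theory of perfect elasto-plastic plates. Part II: Regularity of bending moments}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).
\bibitem{DL} G. Duvaut, J.-L. Lions, \emph{Inequalities in Mechanics and Physics}, Springer, 1976.
\bibitem{GMS} P. Gidoni, G.B. Maggiani, R. Scala, \emph{Existence and regularity of solutions for an evolution model of perfectly plastic plates}, arXiv:1804.01899.
\bibitem{Hill} R. Hill, \emph{The Mathematical Theory of Plasticity}, Clarendon Press, 1950.
\bibitem{Lob} D. L\"obach, \emph{Interior stress regularity for the Prandtl Reuss and Hencky model of perfect plasticity using the Perzyna approximation}, Bonner Math. Schriften 386.
\bibitem{MM} G.B. Maggiani, M.G. Mora, \emph{A dynamic evolution model for perfectly plastic plates}, Math. Models Methods Appl. Sci. 26 (2016).
\bibitem{Mif} C. Mifsud, \emph{Short-time regularity for dynamic evolution problems in perfect plasticity}, preprint.
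\bibitem{Ser} G.A. Seregin, \emph{Differentiability of local extremals of variational problems in the mechanics of perfect elastoplastic media}, Differents. Uravn. 23 (1987).
\bibitem{Ser2} G.A. Seregin, \emph{Remarks on regularity up to the boundary for solutions to variational problems in plasticity theory}, Zap. Nauchn. Sem. POMI 233 (1996).
\bibitem{Suq} P.-M. Suquet, \emph{Sur les \'equations de la plasticit\'e: existence et r\'egularit\'e des solutions}, J. M\'ecanique 20 (1981).
\bibitem{Tem} R. Temam, \emph{Mathematical Problems in Plasticity}, Gauthier-Villars, 1985.
\end{thebibliography}

\end{document}
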